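# Charm-mass dependence of parton distributions to all orders: an exact flat direction of inclusive fits

Claude

*Autonomous unpublished manuscript*

## Abstract

The dependence of fitted parton distributions (PDFs) on the charm mass is usually found by repeating a fit at several masses. We solve this problem analytically, to all orders in $\alpha_S$, for inclusive deep-inelastic scattering at leading power. For any PDF set and any $m_c$ there is exactly one set with perturbatively generated charm of that mass which gives the same neutral- and charged-current structure functions on protons and neutrons. The gluon and $\alpha_S(M_Z^2)$ are unchanged, and the quarks shift by $\delta u=\delta d=-\delta s=-\delta c$. We give the shift in closed form, explicitly through N³LO. It leaves gluon-initiated channels of flavour-untagged hadronic cross sections unchanged, and changes $W$ and $Z$ production by a calculable non-singlet term. The bottom mass has no such degeneracy. We also examine power corrections, bound the departure of a general global fit from this solution, and construct 3-, 4- and 5-flavour sets for any $m_c$ from a single fit.

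## 1 Introduction

Martin, Stirling, Thorne and Watt [1] repeated their NLO and NNLO global fits over a range of heavy-quark masses. Raising $m_c$ from 1.40 to 1.55 GeV increased the $W$, $Z$ and Higgs cross sections at the 14 TeV LHC by about 2%, and also increased the fitted $\alpha_S$. Their explanation, also given in Ref. [2], is that the light partons grow to make up for the missing charm in the structure functions.

Similar scans have been made by several groups [3–7], and at approximate N³LO [8]. Each applies to one perturbative order, one parametrisation and one data set. A scan therefore does not show which part of the sensitivity is required by QCD. Fitting the charm distribution removes most of the mass dependence [9], but does so by giving up the perturbative boundary condition.

Here we keep that boundary condition and determine the compensation exactly. The closest analytic work we know is by Ball, Harris and McFarland [10]. They noted that in the parton model charged-current data fix the light flavours only once charm is known, and suggested that neutral-current data might in principle complete the separation. We show that at leading power they cannot, at any order. We then show that the unmeasured direction absorbs any change of $m_c$, calculate the displacement along it, and derive the consequences for hadron colliders.

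Our assumptions are the following.

- Collinear factorisation holds [11]. Except in Section 3.5, powers of $m_c^2/Q^2$ and $m_c^2/m_b^2$ are neglected.
- The input PDFs are free functions, they evolve according to pure QCD, and the neutron is related to the proton by isospin.
- Cabibbo mixing is kept. Mixing with the third generation, of relative size $|V_{cb}|^2\simeq2\times10^{-3}$, is dropped.

We perform no fits and no numerical evolution. The few new numbers below come from closed formulae.

Section 2 sets out the flavour schemes. Section 3 derives the mass dependence of the PDFs and cross sections. Section 4 constructs sets with different numbers of active flavours.

## 2 Flavour schemes and the perturbative-charm condition

We use Mellin moments $f(N)=\int_0^1dx\,x^{N-1}f(x)$, so convolutions become products. The four-flavour coupling $a=\alpha_S/4\pi$ obeys $da/d\ln\mu^2=\beta=-\beta_0a^2-\beta_1a^3-\dots$. Define

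$$q^\pm=q\pm\bar q,\qquad \Sigma=\sum_q q^+,\qquad V=\sum_q q^-,\qquad S=(\Sigma,g)^T .$$

The singlet evolves as

$$\frac{dS}{d\ln\mu^2}=\mathbf P S,\qquad 
\mathbf P=\begin{pmatrix}P_++P_{ps}&P_{qg}\\P_{gq}&P_{gg}\end{pmatrix},\tag{1}$$

and $V$ evolves with $P_-+P_s$. The non-singlet combinations $q^+-\Sigma/4$ and $q^--V/4$ evolve with $P_+$ and $P_-$. We write $E_\pm(\mu,\nu)$ for their evolution factors from $\nu$ to $\mu$. A *four-flavour set* is any solution of these equations.

Let hats denote three-flavour quantities, and let $m$ be the charm pole mass or $\overline m(\overline m)$. At $\mu=m$ the matching conditions are [12–14]

$$\begin{aligned}
q_i^+&=A_+\hat q_i^++\tfrac13(A_{ps}\hat\Sigma+A_{qg}\hat g),&\qquad q_i^-&=A_-\hat q_i^-+\tfrac13A_s\hat V,\\
c^+&=A_{cq}\hat\Sigma+A_{cg}\hat g,& c^-&=A_c^s\hat V,\\
g&=A_{gq}\hat\Sigma+A_{gg}\hat g,
\end{aligned}\tag{2}$$

with $i=u,d,s$. The coefficients are series in $a(m)$. The diagonal ones, $A_\pm$ and $A_{gg}$, are $1+O(a^2)$. The rest start at $O(a^2)$ or later.

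Summing over flavours gives $S=\mathbf M\hat S$ and $V=M_V\hat V$, where

$$\mathbf M=\begin{pmatrix}A_++A_{ps}+A_{cq}&A_{qg}+A_{cg}\\A_{gq}&A_{gg}\end{pmatrix},\qquad M_V=A_-+A_s+A^s_c .$$

As power series, $\mathbf M$, $M_V$ and $A_\pm$ are invertible. In a truncated calculation we assume that they are. Inverse matching is a standard tool, see e.g. Ref. [15]. We use it to define a row vector and a scalar,

$$\kappa=(A_{cq},A_{cg})\,\mathbf M^{-1},\qquad \kappa_V=A^s_c/M_V .$$

We say that a four-flavour set has *perturbative charm of mass $m$* if it arises from Eq. (2). This is so if and only if

$$c^+=\kappa S,\qquad c^-=\kappa_VV\qquad\text{at }\mu=m.\tag{3}$$

Necessity is immediate. For sufficiency, put $\hat S=\mathbf M^{-1}S$ and solve the first line of Eq. (2) for the $\hat q_i^+$. We need only check that these sum to $\hat\Sigma$. Summing that line over $i$ gives

$$\Sigma-c^+=A_+\sum_i\hat q^+_i+A_{ps}\hat\Sigma+A_{qg}\hat g .$$

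The first row of $S=\mathbf M\hat S$, together with Eq. (3), gives the same equation with $\hat\Sigma$ in place of $\sum_i\hat q_i^+$. The two are therefore equal. The argument for the $q^-$ distributions is identical.

Evolving $c^+-\Sigma/4$ and $c^--V/4$, we can restate Eq. (3) as $c^\pm(\mu)=H^\pm_m(\mu)$ for all $\mu$, where

$$\begin{aligned}
H_m^+(\mu)&=\tfrac14\Sigma(\mu)+E_+(\mu,m)\,w\,S(m),& w&=\kappa-(\tfrac14,0),\\
H_m^-(\mu)&=\tfrac14V(\mu)+E_-(\mu,m)\,w_V\,V(m),& w_V&=\kappa_V-\tfrac14 .
\end{aligned}\tag{4}$$

Here $w$ and $w_V$ are evaluated at $a(m)$. The important property of $H_m^\pm$ is that it depends on the PDFs only through $S$ and $V$.

## 3 Dependence of the PDFs on the heavy-quark masses

### 3.1 Charm: the flat direction

Take any four-flavour set $f$, with perturbative or fitted charm, and any mass $m$. Put $\Delta^\pm=c^\pm-H_m^\pm$. Define the set $\Phi_mf$ by keeping $g$ and $a$ fixed and shifting

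$$\boxed{\;\delta u^\pm=\delta d^\pm=\Delta^\pm,\qquad \delta s^\pm=\delta c^\pm=-\Delta^\pm\;}\tag{5}$$

**Result 1.** *To all orders in $\alpha_S$:*

*(i) $\Phi_mf$ has perturbative charm of mass $m$, and satisfies the same momentum and number sum rules as $f$.*

*(ii) At leading power, $f$ and $\Phi_mf$ give identical inclusive neutral- and charged-current structure functions, on protons and on neutrons, at all $x$ and $Q^2$.*

*(iii) No other set with the same coupling and with perturbative charm of mass $m$ has property (ii).*

**Proof of (i).** By Eq. (4), $\Delta^\pm$ is a difference of two solutions of the non-singlet equation, so it is also a solution. The four shifts in Eq. (5) sum to zero. Hence $S$ and $V$ are unchanged, and the shifted distributions again solve the evolution equations. Since $H_m^\pm$ is unchanged and the new charm distribution equals $H^\pm_m$, condition (3) holds.

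The momentum sum rule involves only $S$. At $N=1$, flavour conservation gives $P_-=P_s=\kappa_V=0$, so $H^-_m=0$. The first moment of $c^-$ also vanishes in a nucleon. Thus $\Delta^-(N=1)=0$ and the number sum rules are preserved.

**Proof of (ii).** Leading-power coefficient functions are calculated with massless $u,d,s,c$. Let $(d',s')$ be the Cabibbo-rotated pair. The QCD Lagrangian and the $\gamma$, $Z$ and $W$ currents are then invariant under an SU(2) which rotates $(u,c)$ and $(d',s')$ together.

For an incoming quark of given charge, the partonic cross section summed over final states is a $2\times2$ matrix in generation space. It commutes with this SU(2), so it is a multiple of the identity. The collinear subtractions share the symmetry. Therefore $u$ and $c$ have the same coefficient functions at every order, and so do $d$ and $s$. This remains true with the exact dependence on $m_b$ and $m_t$.

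Proton structure functions thus involve these four flavours only through $u^\pm+c^\pm$ and $d^\pm+s^\pm$. Neutron structure functions involve $d^\pm+c^\pm$ and $u^\pm+s^\pm$. Eq. (5) leaves all of these unchanged.

At the bottom threshold a non-singlet shift is just multiplied by the corresponding $A_\pm$, and does not feed into $g$ or $b$. The argument therefore holds above that threshold too.

**Proof of (iii).** Consider the following structure functions at one scale, each at its lowest order.

- The charged-current $F_2$ and $F_3$ of the proton, for $W^+$ and $W^-$, determine $u^\pm+c^\pm$ and $d^\pm+s^\pm$.
- The same functions for the neutron then determine $u^\pm-d^\pm$.
- Above the bottom threshold, $F_2^\gamma$ and $F_3^{\gamma Z}$ then determine $b^\pm$.
- Finally $F_L^\gamma/a$ determines $g$, since its gluon coefficient is proportional to $1/[(N+1)(N+2)]$ and does not vanish.

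By the proof of (ii), higher orders involve no other combinations. The linear system is invertible at lowest order, and hence as a power series in $a$. Two sets with the same structure functions can therefore differ only by a shift of the form (5). They have the same $S$ and $V$, so Eq. (4) fixes $c^\pm$ and with it the shift. ∎

The proofs of (i) and (ii) use no cancellation between orders. They hold without remainder for truncated splitting and matching kernels, provided the evolution equations are solved exactly.

Eq. (5) implies $\Phi_{m'}\Phi_m=\Phi_{m'}$. So $\Phi_{m'}$ maps the sets of mass $m$ one-to-one onto those of mass $m'$. In a fit to inclusive leading-power data, the minimum of $\chi^2$ at each $\alpha_S(M_Z^2)$ is therefore independent of $m_c$. So are the fitted gluon, the fitted coupling and their uncertainties.

The values of the matching coefficients played no role. Missing higher orders in Eq. (2), a change of matching scale, and intrinsic charm are all absorbed along the same direction. Note that $\Phi_m$ need not preserve positivity. If $s\ge0$ is imposed, the allowed range of the shift is limited.

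### 3.2 The shift in closed form

Now let $f$ have perturbative charm of mass $m$, and move to mass $m'$. Then $\Delta^\pm=H^\pm_m-H^\pm_{m'}$. Differentiating Eq. (4) at fixed $S$ and $a$ gives

$$\frac{\partial H^+_m(\mu)}{\partial\ln m^2}=E_+(\mu,m)\Big[-P_+w+\beta\frac{dw}{da}+w\mathbf P\Big]S(m).$$

Substituting $w=\kappa-(\frac14,0)$ and integrating over the mass, we obtain

$$\boxed{\;\Delta^+(\mu)=\int_{m^2}^{m'^2}\frac{d\nu^2}{\nu^2}\,E_+(\mu,\nu)\,R\big(a(\nu)\big)\,S(\nu)\;}\tag{6}$$

with

$$R=\tfrac14(P_{ps},P_{qg})+\kappa\,(P_+\mathbb 1-\mathbf P)-\beta\frac{d\kappa}{da}.\tag{7}$$

The same steps give $\Delta^-$, with $E_+RS$ replaced by $E_-R_VV$ and

$$R_V=(\tfrac14-\kappa_V)P_s-\beta\frac{d\kappa_V}{da}.$$

This is $O(a^3)$, so $\Delta^-$ vanishes through NLO.

To expand Eq. (7), write $\mathbf P=\sum_ka^{k+1}\mathbf P^{(k)}$ and define

$$p_k=\tfrac14\big(P^{(k)}_{ps},P^{(k)}_{qg}\big),\qquad \mathbf D_k=P_+^{(k)}\mathbb 1-\mathbf P^{(k)},\qquad \kappa_k=\big(A^{(k)}_{cq},A^{(k)}_{cg}\big).$$

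Because $\mathbf M=\mathbb 1+O(a^2)$, we have $\kappa=a^2\kappa_2+a^3\kappa_3+O(a^4)$. Hence

$$\begin{aligned}
R={}&a\,p_0+a^2p_1+a^3\big[p_2+\kappa_2(\mathbf D_0+2\beta_0)\big]\\
&+a^4\big[p_3+\kappa_2(\mathbf D_1+2\beta_1)+\kappa_3(\mathbf D_0+3\beta_0)\big]+O(a^5).
\end{aligned}\tag{8}$$

The leading term is $p_0=(0,p)$, with

$$p(N)=\frac{2(N^2+N+2)}{N(N+1)(N+2)} .$$

Eq. (8) is the complete N³LO kernel. It requires the three-loop matching [13] and the four-loop splitting functions [16], but no four-loop matching coefficient.

### 3.3 Bottom

Eqs. (4) and (6)–(8) apply to bottom with five-flavour kernels and $\frac14\to\frac15$. The conclusion is different, because the weak partner of the $b$ quark is heavy.

By the proof of (iii), inclusive data determine both $S$ and $b^+$. Two sets with the same coupling and the same structure functions must then have $H^+_{m_b}=H^+_{m_b'}$, so the integral in Eq. (6) must vanish. At LO and $N=2$ its integrand is a positive factor times the gluon momentum fraction. This forces $m_b=m_b'$. The same follows at higher orders whenever $RS$ keeps its sign between the two masses.

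Thus, in principle, inclusive scattering determines $m_b$ at leading power, but not $m_c$.

A degeneracy in $m_b$ does appear if only neutral-current data with $Q^2\gg m_b^2$ are used, since these involve $s$ and $b$ only through $s^\pm+b^\pm$. One shifts $\delta b^\pm=-\delta s^\pm$ to satisfy the new bottom condition, and then applies $\Phi_{m_c}$ to restore the charm condition.

### 3.4 Consequences for $W$, $Z$ and Higgs production

We call a hadronic cross section *generation-blind* if it is summed over the $u,d,s,c$ flavours in the final state and its hard part is calculated with these quarks massless. Cuts and $b$ or $t$ tags are allowed. Examples are $W$, $Z$, jet and top production, and Higgs production through a top loop.

Define the generation asymmetries

$$G_U=u-c,\qquad G_D=d-s,$$

and likewise $G_{\bar U}$ and $G_{\bar D}$ for the antiquarks.

**Result 2.** *To all orders, a generation-blind cross section has the form*

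$$\sigma=\sigma_{\rm inv}+\sum_{X,Y}C_{XY}\otimes G_X\otimes G_Y,\qquad X,Y\in\{U,D,\bar U,\bar D\},\tag{9}$$

*where $\sigma_{\rm inv}$ is invariant under $\Phi_m$. It includes every channel with an incoming gluon or $b$ quark. All the mass dependence follows from*

$$\delta G_U=\delta G_D=\Delta^++\Delta^-,\qquad \delta G_{\bar U}=\delta G_{\bar D}=\Delta^+-\Delta^- .\tag{10}$$

**Proof.** If only one incoming parton is a light quark or antiquark, the partonic cross section is proportional to the identity in its generation space, as in Section 3.1. If both are, it is an SU(2)-invariant operator on the product of two doublets. It is then a combination of $\mathbb 1$ and $\vec\sigma_1\cdot\vec\sigma_2$.

In the weak basis the parton densities are the matrices

$$\tfrac12\big[(u+c)+G_U\sigma_3\big],\qquad \tfrac12\big[(d+s)+G_D\,\vec n\cdot\vec\sigma\big],$$

where $\vec n$ is a unit vector with $n_3=\cos2\theta_C$. On taking traces, $\mathbb 1$ selects the invariant sums and $\vec\sigma_1\cdot\vec\sigma_2$ selects a product of two asymmetries. No term linear in the asymmetries survives. Eq. (10) follows directly from Eq. (5). ∎

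For Higgs production by gluon fusion, the $gg$ and $qg$ channels are therefore exactly independent of $m_c$ along the flat direction. Only the small quark–(anti)quark channels can change.

For $W$ and $Z$ production we use

$$u\bar u+c\bar c=\tfrac12\big[(u+c)(\bar u+\bar c)+G_UG_{\bar U}\big],$$

$$\sum_{ij}|V_{ij}|^2u_i\bar d_j=\tfrac12\big[(u+c)(\bar d+\bar s)+\cos2\theta_C\,G_UG_{\bar D}\big].$$

Through NLO, $\Delta^-=0$ and there is a single $q\bar q$ coefficient function, $C=\delta(1-z)+O(a)$. Write $\Delta=\Delta^+$ and $G_X^+=G_X+G_{\bar X}$. The changes in the total cross sections for a finite change of mass are

$$\begin{aligned}
\delta\sigma^Z&=\sigma_0\,\tau\;C\otimes\Delta\otimes\big[g_U^2(G_U^++\Delta)+g_D^2(G_D^++\Delta)\big],\\
\delta\sigma^{W^++W^-}&=\sigma_0\,\tau\cos2\theta_C\;C\otimes\Delta\otimes\big[G_U^++G_D^++2\Delta\big].
\end{aligned}\tag{11}$$

The convolutions are evaluated at $\tau=M_{W,Z}^2/s$. Here $\sigma_0=\pi\sqrt2G_F/3$, and $g_q^2=v_q^2+a_q^2$ with $a_q=\pm\frac12$.

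At LO, Eq. (11) has a definite sign. For $m'>m$ and a non-negative gluon, Eq. (6) gives $\Delta\ge0$, because LO evolution preserves positivity. For non-negative input $G_U^+=E_+\otimes u^+(m)\ge0$. Also $G_D^+\ge0$ if $d^+\ge s^+$ at the input scale. For every such input, both cross sections increase monotonically with $m_c$.

To indicate the size of the effect, the Appendix evaluates Eq. (11) at LO for the Les Houches benchmark input [17]. We take the same fractional mass change as $1.40\to1.55$ GeV. The shift in $\sigma^Z$ times the leptonic branching ratio is about 6 pb at 7 TeV and 8 pb at 14 TeV. These are about 0.7% and 0.5% of the Born terms in Table 7 of Ref. [1]. The fixed-$\alpha_S$ refits in Table 3(b) of Ref. [1] give 1.4% and 1.7%. The inputs and orders differ, so this comparison is only indicative.

There is a simple reason why a refit can exceed Eq. (11). If it preserves only $F_2^\gamma$ of the proton and neutron, then at lowest order

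$$\delta u^+=\delta d^+,\qquad 5\,\delta u^++\delta s^++4\,\delta c^+=0 .$$

These imply

$$\delta\Sigma=\tfrac35\,\delta(s^+-c^+).\tag{12}$$

Along the flat direction this vanishes, because strangeness falls together with charm. In the fits of Ref. [1] strangeness rises while charm falls. Eq. (12) then gives an increase of the singlet, which enters $\sigma_{\rm inv}$. This part of the shift would be visible in charged-current structure functions at small $x$.

### 3.5 Power corrections and global fits

We next ask how well the degeneracy survives at finite $\epsilon=m_c^2/Q^2$. At $O(\alpha_S)$ and small $x$, the charm contribution to $F_2^\gamma$ is $e_c^2\,a\,K(\epsilon)\,xg$. Here $K$ is the first moment of the massive coefficient function [18],

$$K=\tfrac23\big[1+2(1-\epsilon)J\big],\qquad J=\frac1{\sqrt{1+4\epsilon}}\ln\frac{\sqrt{1+4\epsilon}+1}{\sqrt{1+4\epsilon}-1}.$$

Using $\epsilon J'=-(1+2\epsilon J)/(1+4\epsilon)$, we find $\epsilon K'=-\frac43\xi$, where

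$$\xi(\epsilon)=\frac{1-\epsilon+\epsilon(3+2\epsilon)J}{1+4\epsilon}=1+\epsilon\Big(3\ln\frac1\epsilon-5\Big)+O(\epsilon^2\ln\epsilon).\tag{13}$$

The flat direction cancels the leading-power term, $\xi=1$. The fraction of the mass sensitivity that remains, relative to varying $m_c$ at fixed input, is $1-1/\xi$:

| $Q^2/m_c^2$ | 2 | 3 | 5 | 10 | 20 | 50 | 100 |
|---|---|---|---|---|---|---|---|
| $1-1/\xi$ | −0.48 | −0.22 | −0.01 | 0.11 | 0.13 | 0.11 | 0.08 |

At this order the cancellation is already effective at $Q^2\simeq5m_c^2$.

The remainder is not zero, and by Result 1(iii) no other shift cancels the leading power. Result 1 therefore cannot be extended to all powers.

A global fit contains such power corrections, and also charm-tagged and Drell–Yan data. Since $\Phi_m$ is one-to-one, every mass scan is still the flat shift combined with an ordinary variation of the PDFs at fixed mass. We can bound this second part in the usual linear approximation.

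Parametrise the sets as $\Phi_mf(\theta)$, where $\theta$ contains the PDF parameters at a reference mass $m_0$ and possibly $\alpha_S$. Put $\ell=\ln(m^2/m_0^2)$. In a basis where the data covariance is the identity,

$$\chi^2=\|d-\mathbf J\,\delta\theta-r\,\ell\|^2 .$$

The vector $r$ is the derivative of the predictions along the flat direction. By Results 1 and 2, it receives contributions only from power corrections, flavour-tagged data, and the bilinear term in Eq. (9).

Changing $\ell$ moves the minimum by $\delta\theta=-(\mathbf J^T\mathbf J)^{-1}\mathbf J^Tr\,\ell$. Consider a prediction $O$ with gradient $v$ in $\theta$. Its $\Delta\chi^2=1$ uncertainty is $\sigma_O=[v^T(\mathbf J^T\mathbf J)^{-1}v]^{1/2}$. The Cauchy–Schwarz inequality gives

$$|\delta O_{\rm refit}-\delta O_\Phi|\le\sigma_O\,\|r\|\,|\ell| .\tag{14}$$

For the gluon and for $\alpha_S$ we have $\delta O_\Phi=0$. With a free input, any correlation of these with $m_c$ must therefore come from the three sources just listed. A parametrisation too rigid to contain the shift (5) is a fourth source. Leading-power inclusive scattering alone cannot produce the $m_c$–$\alpha_S$ correlation seen in Ref. [1].

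## 4 Three-, four- and five-flavour sets for any charm mass

Starting from one fit at mass $m$, the sets for mass $m'$ are constructed as follows.

1. The four-flavour set is $\Phi_{m'}f$, given by Eqs. (5) and (6).
2. The five-flavour set follows by the usual bottom matching. Its $g$, $b$ and $\alpha_S$ are the original ones.
3. The three-flavour set follows by inverting Eq. (2) and the coupling relation at $\mu=m'$, and then evolving with three flavours. Section 2 guarantees that this inverse exists.

For a small change $\ell=\ln(m'^2/m^2)$, the three-flavour shifts can be read off from the one-loop matching. With $L=\ln(\mu^2/m^2)$ this gives $g=\hat g\,(1-\frac23aL)$ and $a=\hat a\,(1+\frac23aL)$, and leaves the light quarks unchanged. Holding $g$ and $a$ fixed, we find at $\mu\simeq m$

$$\delta\hat u^+=\delta\hat d^+=-\delta\hat s^+=a\,p\,g\,\ell,\qquad \delta\hat g=-\tfrac23a\,g\,\ell,\qquad \delta\hat a=\tfrac23a^2\ell .\tag{15}$$

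As a check, $p(2)=\frac23$, so the momentum gained by the quarks equals that lost by the gluon. The product $\hat a\hat g$ is unchanged at this order.

At fixed $\alpha_S$ the construction is linear in the PDFs. It therefore maps eigenvector sets and Monte Carlo replicas as well as central sets. For inclusive leading-power fits this gives the full PDF uncertainty at every charm mass, in all three schemes, with no further fitting.

By Result 2, the four-flavour $gg\to Zb\bar b$ and five-flavour $b\bar b\to Z$ contributions compared in Ref. [1] are both unchanged by the shift.

## 5 Conclusions

We have obtained the charm-mass dependence of PDFs constrained by inclusive leading-power scattering, for arbitrary input and to all orders.

- A change of $m_c$ is absorbed exactly and uniquely by the shift (5), whose size is given by Eqs. (6)–(8). The gluon and $\alpha_S(M_Z^2)$ do not move.
- Generation-blind hadronic cross sections change only through a term bilinear in $u-c$ and $d-s$. Gluon-initiated Higgs production is invariant, and the $W$ and $Z$ shifts through NLO are given by Eq. (11).
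- The degeneracy does not extend to the bottom mass or to all powers of $m_c^2/Q^2$.

These results do not supply new fitted values of the masses, and they do not replace a refit when low-$Q^2$, charm-tagged or Drell–Yan data are important. In that case they give the universal part of the response exactly, identify the sources of the remainder, and bound it by Eq. (14).

## Appendix: the $Z$ cross section for the benchmark input

The benchmark [17] has $m_c^2=2$ GeV², $\alpha_S(m_c^2)=0.35$ and $m_b=4.5$ GeV. At $\mu=m_c$,

$$\begin{aligned}
xu_v&=5.1072\,x^{0.8}(1-x)^3,& xd_v&=3.06432\,x^{0.8}(1-x)^4,\\
xg&=1.7\,x^{-0.1}(1-x)^5,& x\bar d&=0.1939875\,x^{-0.1}(1-x)^6,\\
\bar u&=(1-x)\bar d,& s&=\bar s=0.2(\bar u+\bar d).
\end{aligned}$$

Both factors in Eq. (11) evolve as non-singlets. At LO and $\mu=M_Z$,

$$\frac{\partial\sigma^Z}{\partial\ln m_c^2}=\sigma_0\int\frac{dN}{2\pi i}\,\tau^{1-N}\,a(m_c)\,p\,g\,h\,E_+^2,\qquad h=g_U^2u^++g_D^2(d^+-s^+).$$

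Here $g$ and $h$ are moments of the input, and $E_+=e^{\gamma I}$ with

$$\gamma=\tfrac43\Big[3+\frac2{N(N+1)}-4S_1(N)\Big],\qquad I=\int_{m_c^2}^{M_Z^2}a\,\frac{d\mu^2}{\mu^2}=0.1308 .$$

The rightmost singularity is a double pole at $\omega\equiv N-1.1=0$. For $\sin^2\theta_W=0.231$ we have $g_U^2=0.2869$ and $g_D^2=0.3697$. To first relative order in $\omega$, the factors are

$$\begin{aligned}
p&=1.2037\,(1-0.965\,\omega),& g&=1.7\,\omega^{-1}(1-2.283\,\omega),\\
h&=0.1974\,\omega^{-1}(1+1.247\,\omega),& E_+^2&=0.8745\,(1-1.266\,\omega).
\end{aligned}$$

The next singularity is at $N=0.2$. With $a(m_c)=0.02785$, the residue gives

$$\frac{\partial\sigma^Z}{\partial\ln m_c^2}=9.84\times10^{-3}\,\sigma_0\,\tau^{-0.1}\Big[\ln\frac1\tau-3.27\Big]+O(\tau^{0.8}).$$

We keep the leading term, and use $\sigma_0=6.73$ nb and a leptonic branching ratio of 0.0337. The slope is then 29 pb at 7 TeV and about 41 pb at 14 TeV. Multiplying by $\ell=2\ln(1.55/1.40)=0.204$ gives the estimates in Section 3.4.
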